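# The magnetic ring inequality from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp magnetic interpolation inequality on the circle due to Dolbeault, Esteban, Laptev and Loss. It covers every exponent $p>2$, the equality cases and the monotonicity in the flux. The only sharp estimate used is $(n+\frac12)^2\ge\frac14$ for $n\in\mathbb Z$. The exponent $p$ enters by averaging the resulting inequality against the weight $t^{2/p-1}\,dt$.

## 1. The theorem and what is new

For $2\pi$-periodic functions write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,ds$ and $\|f\|_r=\langle|f|^r\rangle^{1/r}$. Let $H^1$ be the space of absolutely continuous $2\pi$-periodic functions $\psi:\mathbb R\to\mathbb C$ with $\|\psi'\|_2<\infty$. By Parseval's identity, the magnetic energy with flux $a\in\mathbb R$ is

$$
E_a(\psi):=\|\psi'+ia\psi\|_2^2=\sum_{n\in\mathbb Z}(n+a)^2|\hat\psi_n|^2 . \tag{1}
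$$

Define

$$
\mu_{a,p}(\alpha)=\inf_{\psi\in H^1\setminus\{0\}}\frac{E_a(\psi)+\alpha\|\psi\|_2^2}{\|\psi\|_p^2}.
$$

**Theorem** (Dolbeault–Esteban–Laptev–Loss [1, Theorem II.1]). *Let $p>2$. The infimum is attained for all $a,\alpha\in\mathbb R$. Moreover:*

**(i)** *If $0\le a\le\frac12$, $\alpha>-a^2$ and $a^2(p+2)+\alpha(p-2)\le1$, then $\mu_{a,p}(\alpha)=a^2+\alpha$, and the only minimizers are the constants.*

**(ii)** *If $0\le a\le\frac12$, $\alpha>-a^2$ and $a^2(p+2)+\alpha(p-2)>1$, then $\mu_{a,p}(\alpha)<a^2+\alpha$, and the constants are not minimizers.*

**(iii)** *For every $\alpha\in\mathbb R$, the function $a\mapsto\mu_{a,p}(\alpha)$ is strictly increasing on $[0,\frac12]$.*

In [1], attainment and (iii) are stated for $\alpha>-a^2$, and (iii) on the open interval. The slightly wider statement costs nothing.

### Previous proofs

The substance of the theorem is (i). The only proof for all parameters that we know of is the original one in [1], reviewed in [2, §2.2]. It takes a minimizer, shows from the Euler–Lagrange equation that it has no zero, and eliminates its phase. It then bounds the resulting nonlocal functional with two sharp inequalities:

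$$
\|u\|_p^2\le\|u\|_2^2+(p-2)\|u'\|_2^2, \tag{A}
$$

$$
\|u\|_2^2\le\langle u^{-2}\rangle^{-1}+4\|u'\|_2^2\qquad(u>0). \tag{B}
$$

These two inequalities contain the difficulty.

Inequality (A) is classical. It has been proved by the carré du champ method and its elliptic version, which go back to [3, 4], from the sharp Hardy–Littlewood–Sobolev inequality [5], and by monotonicity of a period function (see [6]). Inequality (B) is due to Exner, Harrell and Loss [7], who construct a positive minimizer and integrate its Euler–Lagrange equation. Appendix A of [1] reproves both inequalities with a nonlinear parabolic flow.

Two special cases have other proofs. Nazarov and Scheglova [8] treat $\alpha=0$ by phase-plane analysis. Correggi, Guo and Luo [9, Appendix B] recently gave a direct elementary proof of a sharp quartic inequality, which yields the constant in (i) for $p=4$. Their nonmagnetic step applies Poincaré's inequality to a primitive of $|\psi|^2-\langle|\psi|^2\rangle$ and relies on the exponent being $4$.

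### What is new

The main observation, which we have not seen elsewhere, is that **(A) is an average of instances of (B)**. Namely, one applies (B) to $(u^p+t)^{-1/2}$ and integrates over $t>0$. Each instance is just Parseval's identity at flux $\frac12$ for an explicit function. The same identity, after rescaling the phase of $\psi$, also handles the magnetic term.

Thus (i), with its equality case, is proved directly for every $\psi\in H^1$ and every $p>2$. Its proof quotes no sharp inequality. It uses no minimizer, differential equation, flow or approximation argument.

Attainment, the perturbation in (ii), and the nonvanishing argument for strictness in (iii) are routine. They follow the same ideas as in [1] and are included in full.

Several of our tools are familiar. Reading $\int(g'^2+k^2g^2)$ as the Dirichlet integral of a plane curve is a device used by Benguria and Loss [10]. The curves in §3 are, up to normalization, the classical constant-Wronskian curves of Hill's equation (see [11]). Formula (5) is standard in the theory of operator monotone functions [12, Chapter V]. Cutting the circle at a zero is also used in [9].

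## 2. Parseval's identity at flux one half

Let $g\in H^1$ be real, let $k$ be a real periodic $L^2$ function with $\langle k\rangle=1$, and let $b\in\mathbb R$. The function $\chi(s)=\int_0^s(k-1)$ is periodic. Hence $w=ge^{ib\chi}$ belongs to $H^1$, and $w'+ibw=(g'+ibkg)e^{ib\chi}$. Therefore

$$
|w|=|g|,\qquad E_b(w)=\langle g'^2\rangle+b^2\langle k^2g^2\rangle . \tag{2}
$$

**Lemma 1.** *For such $g$ and $k$,*

$$
\langle g^2\rangle\le\langle k^2g^2\rangle+4\langle g'^2\rangle .
$$

*If equality holds, then $g^2$ is a trigonometric polynomial of degree at most one.*

*Proof.* Take $b=\frac12$ in (2). By (1),

$$
E_{1/2}(w)\ge\tfrac14\|w\|_2^2, \tag{3}
$$

which is the stated inequality. Equality forces $w=\hat w_0+\hat w_{-1}e^{-is}$, so that $g^2=|w|^2$ has degree at most one. ∎

The choice $k=g^{-2}/\langle g^{-2}\rangle$ gives (B).

## 3. All exponents by averaging

**Lemma 2.** *Let $p>2$ and $0\le u\in H^1$. Then (A) holds, with equality only if $u$ is constant.*

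*Proof.* We may assume $\|u\|_p=1$. Put $f=u^p\in H^1$, so that $\langle f\rangle=1$ and $f'=pu^{p-1}u'$. For $t>0$, apply Lemma 1 with

$$
g=(f+t)^{-1/2},\qquad k=\frac{f+t}{1+t}.
$$

This gives

$$
\Big\langle\frac1{f+t}\Big\rangle\le\frac1{1+t}+\Big\langle\frac{f'^2}{(f+t)^3}\Big\rangle .
$$

Multiply by $t$ and use $\frac t{x+t}=1-\frac x{x+t}$ to obtain

$$
\frac1{1+t}\le\Big\langle\frac f{f+t}+\frac{t\,f'^2}{(f+t)^3}\Big\rangle . \tag{4}
$$

Let $\theta=2/p\in(0,1)$. Define $dm=c\,t^{\theta-1}dt$ on $(0,\infty)$, with $c>0$ chosen so that $\int\frac{dm}{1+t}=1$. For $x>0$,

$$
\int\frac x{x+t}\,dm=x^\theta,\qquad
\int\frac t{(x+t)^3}\,dm=\frac{\theta(1-\theta)}2\,x^{\theta-2}. \tag{5}
$$

The first formula follows from the substitution $t\mapsto xt$. The second follows by differentiating the first twice in $x$. This is allowed because the differentiated integrands are $O(\frac1{1+t})$, locally uniformly in $x>0$.

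Now integrate (4) against $dm$. The left side gives $1$. On the right all terms are nonnegative, so we may integrate in $t$ first. Where $u=0$ the integrand vanishes. Where $u>0$, formula (5) gives

$$
f^\theta+\frac{\theta(1-\theta)}2\,f^{\theta-2}f'^2=u^2+(p-2)\,u'^2 .
$$

Hence $1\le\langle u^2+(p-2)u'^2\rangle$, which is (A).

If equality holds, then (4) is an equality for almost every $t$, and in particular for two values $t_1\ne t_2$. By Lemma 1, the functions $P_j=1/(f+t_j)$ are real trigonometric polynomials of degree at most one. They satisfy

$$
P_1-P_2=(t_2-t_1)P_1P_2 .
$$

If $f$ were not constant, both would have degree exactly one. The right side would then have degree two, which is impossible. ∎

## 4. Changing the flux

For $\psi\in H^1$, the modulus $u=|\psi|$ belongs to $H^1$. Since $u=|e^{ias}\psi|$, we have $|u'|\le|\psi'+ia\psi|$ almost everywhere. Thus

$$
K_a(\psi):=E_a(\psi)-\big\||\psi|'\big\|_2^2\ge0 .
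$$

**Lemma 3.** *Let $0<a\le\frac12$, $b\in\mathbb R$ and $\psi\in H^1$. There is $w\in H^1$ with*

$$
|w|=|\psi|,\qquad K_b(w)\le\frac{b^2}{a^2}\,K_a(\psi).
$$

*If $\psi$ has no zero, then $K_a(\psi)>0$.*

*Proof.* Put $u=|\psi|$. If $\psi(s_0)=0$, take $w=e^{-ibs}u$ on $[s_0,s_0+2\pi]$. It vanishes at both endpoints, so its periodic extension is in $H^1$. It satisfies $K_b(w)=0$.

Otherwise write $\psi=ue^{i\phi}$, where $\phi'$ is a real periodic $L^2$ function and $\langle\phi'\rangle=n\in\mathbb Z$. The function $k=(\phi'+a)/(n+a)$ has mean $1$, and $|n+a|\ge a$. Hence

$$
K_a(\psi)=\langle(\phi'+a)^2u^2\rangle\ge a^2\langle k^2u^2\rangle>0 .
$$

Take $w$ from (2) with $g=u$. Then $K_b(w)=b^2\langle k^2u^2\rangle$. ∎

Taking $b=\frac12$ and using (3), we find $K_a(\psi)\ge4a^2K_{1/2}(w)\ge a^2\|u\|_2^2-4a^2\|u'\|_2^2$. That is,

$$
E_a(\psi)\ge a^2\|u\|_2^2+(1-4a^2)\|u'\|_2^2,\qquad u=|\psi|,\quad 0\le a\le\tfrac12 . \tag{6}
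$$

For $a=0$ this is simply $K_0(\psi)\ge0$.

## 5. Proof of the theorem

For (i) and (ii), set

$$
\lambda=a^2+\alpha>0,\qquad
\delta=1-a^2(p+2)-\alpha(p-2)=1-4a^2-(p-2)\lambda,
$$

and let $D(\psi)=E_a(\psi)+\alpha\|\psi\|_2^2-\lambda\|\psi\|_p^2$. By (1),

$$
D(\psi)=\sum_{n\in\mathbb Z}n(n+2a)|\hat\psi_n|^2-\lambda\big(\|\psi\|_p^2-\|\psi\|_2^2\big). \tag{7}
$$

Nonzero constants have $D=0$, so their quotient equals $\lambda$.

**Proof of (i).** Here $\delta\ge0$, which forces $a<\frac12$. For $\psi\in H^1$ and $u=|\psi|$, inequality (6) and Lemma 2 give

$$
D(\psi)\ge\delta\|u'\|_2^2+\lambda\Big(\|u\|_2^2+(p-2)\|u'\|_2^2-\|u\|_p^2\Big)\ge0 .
$$

Thus $\mu_{a,p}(\alpha)=\lambda$. If $D(\psi)=0$, then $u$ is constant by Lemma 2, so the sum in (7) vanishes. Since $n(n+2a)>0$ for every $n\ne0$, the function $\psi$ is constant.

**Proof of (ii).** Here $\delta<0$. Take $\psi=1+\varepsilon(\cos s-2ia\sin s)$. Then $\hat\psi_{\pm1}=\frac\varepsilon2(1\mp2a)$, so the sum in (7) equals $\frac{\varepsilon^2}2(1-4a^2)$. Also

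$$
|\psi|^2=1+2\varepsilon\cos s+\varepsilon^2(\cos^2s+4a^2\sin^2s),
$$

and Taylor's formula gives

$$
\|\psi\|_r^2=1+\tfrac{\varepsilon^2}2\,(r-1+4a^2)+O(\varepsilon^3),\qquad r=2,\ p.
$$

Therefore $D(\psi)=\frac12\delta\varepsilon^2+O(\varepsilon^3)<0$ for small $\varepsilon>0$, and $\mu_{a,p}(\alpha)<\lambda$.

**Attainment.** Let $a,\alpha\in\mathbb R$, and take a minimizing sequence with $\|\psi_j\|_p=1$. Since $\|\psi_j\|_2\le1$, the infimum is finite and the energies $E_a(\psi_j)$ are bounded. So the sequence is bounded in $H^1$. A subsequence converges weakly in $H^1$ and, by the Arzelà–Ascoli theorem, uniformly. The $L^2$ and $L^p$ norms converge and $E_a$ is weakly lower semicontinuous, so the limit is a minimizer.

**Proof of (iii).** Let $0\le b<a\le\frac12$, and let $\psi$ be a minimizer for the flux $a$ with $\|\psi\|_p=1$. Testing with the function $w$ of Lemma 3 gives

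$$
\mu_{b,p}(\alpha)\le\mu_{a,p}(\alpha)-\Big(1-\frac{b^2}{a^2}\Big)K_a(\psi).
$$

Hence $\mu_{a,p}(\alpha)$ is nondecreasing in $a\in[0,\frac12]$. For strictness it is enough to treat $a<\frac12$, since the endpoint then follows by inserting an intermediate flux. By Lemma 3, we need only show that $\psi$ has no zero.

The vanishing of the first variation says that $v=e^{ias}\psi$ solves

$$
v''=Vv\quad\text{on }\mathbb R,\qquad V=\alpha-\mu_{a,p}(\alpha)|\psi|^{p-2}.
$$

The potential $V$ is real and continuous, so $v\in C^2$. Suppose $v(s_0)=0$. By uniqueness for this linear equation, $v=v'(s_0)\,y$, where $y$ is the real solution with $y(s_0)=0$ and $y'(s_0)=1$. But $v\not\equiv0$ and $v(s+2\pi)=e^{2\pi ia}v(s)$. So $e^{2\pi ia}$ is real, which is false for $0<a<\frac12$. ∎

## 6. A complement: the value at half flux

The other theorem of [1] also has a short proof. It states that $\mu_{1/2,p}(\alpha)=\nu$ for $\alpha>-\frac14$. Here $\nu$ is the infimum of $(\|v'\|_2^2+\alpha\|v\|_2^2)/\|v\|_p^2$ over the nonzero $v\in H^1$ that vanish at some point. The triangle inequality replaces the rearrangement argument used there.

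The first case in the proof of Lemma 3, together with (3), gives $\nu\ge\mu_{1/2,p}(\alpha)\ge0$. Conversely, let $\psi\in H^1$ and write $e^{is/2}\psi=v_1+iv_2$ with $v_j$ real. Since $v_j(s+2\pi)=-v_j(s)$, each $|v_j|$ belongs to $H^1$ and has a zero. Hence

$$
E_{1/2}(\psi)+\alpha\|\psi\|_2^2=\sum_{j=1}^2\big(\|v_j'\|_2^2+\alpha\|v_j\|_2^2\big)
\ge\nu\big(\|v_1^2\|_{p/2}+\|v_2^2\|_{p/2}\big)\ge\nu\|\psi\|_p^2 ,
$$

so $\mu_{1/2,p}(\alpha)\ge\nu$.
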